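\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{thrmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand\op{\mathbin{\triangleright}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\yy{\vec{y}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{Cocycles for Laver tables via idempotent endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dehornoy and Lebed that provides explicit bases of $2$- and $3$-cocycles for Laver tables. The hard step in that theorem is the antisymmetry of right-divisibility. We obtain it from a pigeonhole argument about idempotent endomorphisms, which takes place in a single table and uses only the periodicity of the rows.
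\end{abstract}

The $n$th Laver table~$A_n$ is the set $\{1, \dots, 2^n\}$ with the unique operation~$\op$ that satisfies $x \op 1 \equiv x+1 \pmod{2^n}$ and the left-selfdistributivity law
\begin{equation}
\tag{$LD$}
x \op (y \op z) = (x \op y) \op (x \op z).
\end{equation}
Its $2$- and $3$-cocycles, in the sense of rack cohomology, yield invariants of positive braids. With this application in view, Dehornoy and Lebed~\cite{DL} proved the following result, in which $\delta$ is the Kronecker symbol and, for $n = 0$, the index $2^n-1$ is to be read modulo~$2^n$.

\begin{thrmA}
Let $n \ge 0$.

{\rm(i)} The group of $\ZZ$-valued $2$-cocycles for~$A_n$ is free of rank~$2^n$. The constant cocycle~$1$ and the maps
$$\psi_q(x,y) = \begin{cases}
\ 1 & \text{if $q$ is of the form $p \op y$, but not of the form $r \op (x \op y)$},\\
\ 0 & \text{otherwise},
\end{cases}$$
for $1 \le q < 2^n$, form a basis. Each~$\psi_q$ is a coboundary.

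{\rm(ii)} The group of $\ZZ$-valued $3$-cocycles for~$A_n$ is free of rank $2^{2n} - 2^n + 1$. The constant cocycle~$1$ and the maps
$$\phi_{p,q}(x,y,z) = \delta_{p,y}\,\delta_{q,z} - \delta_{p,x \op y}\,\delta_{q,x \op z} - \delta_{p,x}\,\delta_{q,z} + \delta_{p,x}\,\delta_{q,y \op z},$$
for $1 \le p, q \le 2^n$ and $p \ne 2^n-1$, form a basis. Each~$\phi_{p,q}$ is a coboundary with values in $\{0, \pm1\}$.
\end{thrmA}

The theorem has a cohomological part and a combinatorial part. The first is by now well understood. Lebed~\cite{Leb}, adapting methods of Etingof and Gra\~na~\cite{EG}, computed the cocycle and coboundary groups of~$A_n$ in all degrees. We use her homotopy formula, together with the idea from~\cite{DL} of evaluating cocycles on tuples that begin with~$2^n-1$.

The homotopy formula does not show that the particular maps~$\psi_q$ form a basis. For this one needs to know that right-divisibility in~$A_n$ is a partial ordering, and this step cannot be bypassed: if two distinct elements $p, q$ were right-divisors of one another, we would have $\psi_p = \psi_q$. The only earlier proof of antisymmetry known to us is that of~\cite[Section~4]{DL}, which reworks results attributed there to Dr\'apal~\cite{Dra}. It first locates the solutions of $x \op y = y$, by a triple induction followed by a further induction on~$n$. One more induction on~$n$ then shows that different columns have different sets of entries. All three stages use the projections $A_n \to A_{n-1}$.

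Our contribution is to replace these three stages with the following observation: \emph{an idempotent endomorphism of~$A_n$ that fixes~$y < 2^n$ also fixes~$y+1$}. This statement can be read off from~\cite[Lemma~4.4]{DL}. What is new, as far as we know, is that it has a direct proof of a few lines, and that antisymmetry follows from it at once. No induction on~$n$, no projection between tables, and no $2$-adic valuation of elements is needed. The only result on Laver tables that we quote is Laver's basic theorem, which gives their existence and the periodicity of their rows, and which is also the starting point of~\cite{DL}.

Sections~\ref{S:Laver} and~\ref{S:Rack} collect the background on Laver tables and on rack cohomology. Section~\ref{S:Two} identifies $2$-cocycles with functions of one variable. The new argument is in Section~\ref{S:Order}. Points~(i) and~(ii) of Theorem~A are derived in Sections~\ref{S:Basis} and~\ref{S:Three}, respectively.

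\section{Laver tables: rows and endomorphisms}
\label{S:Laver}

We fix $n \ge 0$ and put $N = 2^n$.

\begin{thrm}[Laver \cite{Lav}; see {\cite[Chapter~X]{Deh}}]
\label{T:Laver}
{\rm(i)} Exactly one operation~$\op$ on $\{1, \dots, N\}$ satisfies $(LD)$ together with $N \op 1 = 1$ and $x \op 1 = x+1$ for $x < N$.

{\rm(ii)} For each~$x$, the row $x \op 1, \dots, x \op N$ is periodic, its period~$\pi(x)$ is a power of~$2$ dividing~$N$, and $x \op 1 < x \op 2 < \dots < x \op \pi(x) = N$.
\end{thrm}

Let $t$ be the element with $t \op 1 = N$. Thus $t = N-1$ for $n \ge 1$, and $\pi(t) = 1$. The following are immediate from Theorem~\ref{T:Laver}:
\begin{gather}
\label{E:Kernel}
x \op y = x \op z \iff y \equiv z \pmod{\pi(x)},\\
\label{E:Above}
x \op y > x \quad \text{if } x < N,\\
\label{E:Increase}
x \op y < x \op (y+1) \quad \text{if } y < N \text{ and } x \op y \ne N,\\
\label{E:Top}
x \op N = N \quad \text{and} \quad t \op y = N.
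\end{gather}

Write $\lambda_x$ for the left translation $y \mapsto x \op y$. The next lemma is well known, see for instance~\cite[Section~3]{Bia}.

\begin{lemm}
\label{L:End}
The endomorphisms of~$A_n$ are exactly the maps~$\lambda_x$, and $\lambda_N$ is the identity.
\end{lemm}

\begin{proof}
The law~$(LD)$ says that each~$\lambda_x$ is an endomorphism. Since $1$ generates~$A_n$, an endomorphism is determined by its value at~$1$. Now $\lambda_x(1)$ takes every value as $x$ varies, and $\lambda_N(1) = 1$.
\end{proof}

\section{Background on rack cohomology}
\label{S:Rack}

For $k \ge 1$, let $C^k$ be the group of all maps $A_n^k \to \ZZ$. The rack differential $d \colon C^k \to C^{k+1}$ is given by
\begin{multline*}
d\phi(x_1, \dots, x_{k+1}) = \sum_{i=1}^{k} (-1)^{i-1} \bigl( \phi(x_1, \dots, x_{i-1}, x_{i+1}, \dots, x_{k+1})\\
- \phi(x_1, \dots, x_{i-1}, x_i \op x_{i+1}, \dots, x_i \op x_{k+1}) \bigr).
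\end{multline*}
It is classical that $(LD)$ implies $d \circ d = 0$, see~\cite{FRS}. Our sign is opposite to that of~\cite{DL}, which affects neither the group of \emph{cocycles} $Z^k = \ker(d \colon C^k \to C^{k+1})$ nor the group of \emph{coboundaries} $B^k = d(C^{k-1})$. For $k = 1, 2$ the definition reads
\begin{align}
\label{E:d1}
d\phi(x,y) &= \phi(y) - \phi(x \op y),\\
\label{E:d2}
d\phi(x,y,z) &= \phi(y,z) - \phi(x \op y, x \op z) - \phi(x,z) + \phi(x, y \op z).
\end{align}

Let $c_k \in C^k$ be the constant map with value~$1$, which is clearly a cocycle. For $k \ge 2$ and $\phi \in C^k$, define $\phi_t \in C^{k-1}$ by $\phi_t = \phi(t, \cdot\,, \dots, \cdot\,)$. The following is a special case of the homotopy argument of~\cite[Section~2]{Leb}.

\begin{lemm}
\label{L:Homotopy}
For $k \ge 2$, every $\phi \in Z^k$ satisfies
\begin{equation}
\label{E:Homotopy}
\phi = \phi(N, \dots, N)\, c_k + d(\phi_t),
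\end{equation}
and we have $Z^k = \ZZ c_k \oplus B^k$.
\end{lemm}

\begin{proof}
Let $\yy \in A_n^k$. In the sum defining $d\phi(t, \yy)$, the term $i = 1$ equals $\phi(\yy) - \phi(N, \dots, N)$ by~\eqref{E:Top}, and the other terms add up to $-d(\phi_t)(\yy)$. As $d\phi = 0$, this proves~\eqref{E:Homotopy}, whence $Z^k = \ZZ c_k + B^k$. The sum is direct because $N \op N = N$ makes every coboundary vanish at $(N, \dots, N)$.
\end{proof}

\section{Two-cocycles as functions of one variable}
\label{S:Two}

A $2$-cocycle is determined by its row of index~$t$, and this row can be prescribed freely (compare~\cite[Section~3]{DL}).

\begin{prop}
\label{P:Row}
The map $\phi \mapsto \phi_t$ is an isomorphism from~$Z^2$ onto~$C^1$, with inverse $u \mapsto u(N)\, c_2 + du$.
\end{prop}

\begin{proof}
For $u \in C^1$, the cocycle $u(N)\, c_2 + du$ takes at $(t,y)$ the value $u(N) + u(y) - u(t \op y) = u(y)$. It remains to check injectivity. If $\phi \in Z^2$ and $\phi_t = 0$, then $\phi$ is constant by~\eqref{E:Homotopy}. Having a zero row, it is zero.
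\end{proof}

\section{The right-divisibility ordering}
\label{S:Order}

To obtain a basis of~$Z^2$, we now have to choose a basis of~$C^1$. It will come from the following relation.

\begin{defi}
For $p, q$ in~$A_n$, we write $p \Vdash q$, and call $p$ a \emph{right-divisor} of~$q$, if $x \op p = q$ holds for some~$x$.
\end{defi}

By Lemma~\ref{L:End}, $p \Vdash q$ means that some endomorphism of~$A_n$ sends~$p$ to~$q$.

\begin{prop}
\label{P:Order}
The relation~$\Vdash$ is a partial ordering on~$A_n$, with greatest element~$N$.
\end{prop}

The proof rests on one lemma.

\begin{lemm}
\label{L:Key}
Let $e$ be an endomorphism of~$A_n$ with $e \circ e = e$. If $y < N$ and $e(y) = y$, then $e(y+1) = y+1$.
\end{lemm}

\begin{proof}
Write $e = \lambda_x$, and let $F$ be the set of fixed points of~$e$. This set contains~$y$ and is closed under~$\op$, so $\lambda_y$ maps~$F$ into itself, and it misses~$y$ by~\eqref{E:Above}. Hence there are $u \ne v$ in~$F$ with $y \op u = y \op v$. On the other hand, $x \op u = u \ne v = x \op v$. By~\eqref{E:Kernel}, the difference $u - v$ is divisible by~$\pi(y)$ but not by~$\pi(x)$. Both periods being powers of~$2$, it follows that $\pi(y)$ divides~$\pi(x)$.

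Idempotence gives $x \op e(1) = x \op 1$. So $e(1) \equiv 1$ holds modulo~$\pi(x)$, hence modulo~$\pi(y)$, and
$$e(y+1) = e(y \op 1) = y \op e(1) = y \op 1 = y+1. \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Order}]
Endomorphisms form a monoid, so $\Vdash$ is reflexive and transitive. Moreover, $t \op p = N$ gives $p \Vdash N$ for every~$p$.

For antisymmetry, let $f, g$ be endomorphisms with $f(p) = q$ and $g(q) = p$. As $A_n$ is finite, some power $e = (g \circ f)^m$ with $m \ge 1$ is idempotent. It fixes~$p$, so by Lemma~\ref{L:Key} it fixes all of $p, p+1, \dots, N$. For $p \le y < N$ we therefore have $f(y) \ne N$: otherwise, since every endomorphism fixes~$N$, we would get $e(y) = N$. Now $f$ is a left translation, so \eqref{E:Increase} yields
$$q = f(p) < f(p+1) < \dots < f(N) = N.$$
These are $N-p+1$ distinct integers between~$q$ and~$N$, whence $q \le p$. By symmetry, $p \le q$.
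\end{proof}

\section{The $\{0,1\}$-valued basis for $2$-cocycles}
\label{S:Basis}

As in~\cite[Section~5]{DL}, let $\gamma_q \in C^1$ be the indicator function of $\{y \mid y \Vdash q\}$.

\begin{proof}[Proof of Theorem~A\,{\rm(i)}]
List the elements of~$A_n$ along a linear extension of the ordering~$\Vdash$. The matrix $(\gamma_q(y))_{q,y}$ is then triangular with ones on the diagonal, so $\gamma_1, \dots, \gamma_N$ form a basis of~$C^1$. By Proposition~\ref{P:Row}, the $N$ cocycles $\gamma_q(N)\, c_2 + d\gamma_q$ form a basis of~$Z^2$. Let us identify them, using that $N$ is the greatest element for~$\Vdash$.

For $q = N$ we have $\gamma_N = c_1$, and the cocycle is~$c_2$. For $q < N$ we have $\gamma_q(N) = 0$, and the cocycle is the coboundary
$$d\gamma_q(x,y) = \gamma_q(y) - \gamma_q(x \op y).$$
By transitivity, $x \op y \Vdash q$ implies $y \Vdash q$. So this difference is~$1$ when $y \Vdash q$ holds and $x \op y \Vdash q$ fails, and it is~$0$ otherwise. In other words, $d\gamma_q = \psi_q$.
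\end{proof}

\section{Three-cocycles}
\label{S:Three}

In degree~$3$ the ordering plays no role: Proposition~\ref{P:Row} directly provides a complement of~$Z^2$ in~$C^2$, hence a basis of~$B^3$.

\begin{proof}[Proof of Theorem~A\,{\rm(ii)}]
Let $K = \{\theta \in C^2 \mid \theta_t = 0\}$. By Proposition~\ref{P:Row}, each $\theta \in C^2$ has the same row of index~$t$ as exactly one cocycle, that is, $C^2 = Z^2 \oplus K$. Hence $d$ maps~$K$ isomorphically onto~$B^3$. The $N^2 - N$ maps $(x,y) \mapsto \delta_{p,x}\,\delta_{q,y}$ with $p \ne t$ form a basis of~$K$, and by~\eqref{E:d2} their images under~$d$ are the maps~$\phi_{p,q}$. So the latter form a basis of~$B^3$. By Lemma~\ref{L:Homotopy}, adding~$c_3$ gives a basis of~$Z^3$.

Finally, consider the four terms defining $\phi_{p,q}(x,y,z)$. If $x \ne p$, the last two vanish. If $x = p = N$, the first two cancel, because $\lambda_N$ is the identity. If $x = p < N$, the second vanishes by~\eqref{E:Above}, which leaves $\delta_{q, y \op z} - (1 - \delta_{p,y})\,\delta_{q,z}$. In each case the value is a difference of two elements of~$\{0,1\}$, so it lies in $\{0, \pm1\}$.
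\end{proof}

\begin{rema}
The extension to coefficients in an arbitrary abelian group~$G$, noted in~\cite{DL}, has the same proof. Lemma~\ref{L:Homotopy} and Proposition~\ref{P:Row} hold for $G$-valued maps, and the matrix $(\gamma_q(y))_{q,y}$ is invertible over~$\ZZ$. Thus every $G$-valued $2$- or $3$-cocycle is, in a unique way, a combination with coefficients in~$G$ of the cocycles listed in Theorem~A.
\end{rema}

\end{document}
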